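\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\di}{div}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\la}{\longrightarrow}
\newcommand{\Vcal}{\mathcal{V}}

\begin{document}

\title[Comparing localisations of commutative noetherian rings]
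{An elementary comparison of flat ring epimorphisms, universal localisations and rings of fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Angeleri H\"ugel, Marks, \v{S}\v{t}ov\'{\i}\v{c}ek, Takahashi and Vit\'oria which compares the rings of fractions, the universal localisations and the flat epimorphisms of a commutative noetherian ring by means of its Picard and divisor class groups. The proof involves no derived categories and no local cohomology. One length estimate of Krull--Akizuki type, combined with Nakayama's lemma, takes over the roles of both Grothendieck's non-vanishing theorem and the Hartshorne--Lichtenbaum vanishing theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The passage from a commutative ring to a ring of fractions has two well-established generalisations. One may retain only its formal properties, which leads to flat ring epimorphisms (see \cite{L,S}). Or one may invert maps between finitely generated projective modules in place of elements, which leads to the universal localisations of \cite{Scho}. Angeleri H\"ugel, Marks, \v{S}\v{t}ov\'{\i}\v{c}ek, Takahashi and Vit\'oria \cite{AMSTV} showed that, over a noetherian ring, groups of divisors measure the differences between these notions. The aim of this note is to derive their main theorem from textbook commutative algebra.

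Let $A$ be commutative noetherian, and let $\Vcal$ be the collection of those specialisation closed subsets of $\Spec A$ whose minimal elements have height at most one. There are maps
\begin{equation}\label{hierarchy}
\left\{\begin{matrix}\text{classical}\\ \text{localisations of $A$}\end{matrix}\right\}
\overset{\Phi}{\subseteq}
\left\{\begin{matrix}\text{universal}\\ \text{localisations of $A$}\end{matrix}\right\}
\overset{\Psi}{\subseteq}
\left\{\begin{matrix}\text{flat ring}\\ \text{epimorphisms $A\to B$}\end{matrix}\right\}
\overset{\Theta}{\hookrightarrow}\Vcal,
\end{equation}
where $A$-algebras are taken up to isomorphism and $\Theta$ records the primes of $A$ over which there is no prime of $B$. We count the existence of $\Psi$ and $\Theta$, and the injectivity of $\Theta$, as part of what has to be proved (Propositions~\ref{theta} and~\ref{psi}).

\begin{theorem}[{\cite[Theorem 1.3]{AMSTV}}]\label{main}
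The following statements hold for a commutative noetherian ring~$A$.
\begin{enumerate}
\item {\rm(Theorem~\ref{pic} and Corollary~\ref{factorial})}
The map $\Phi$ is bijective whenever $\Pic A$ is torsion. For locally factorial $A$, it is bijective only in that case.
\item {\rm(Theorems~\ref{dimone} and~\ref{normal}, Corollary~\ref{factorial})}
Both $\Psi$ and $\Theta$ are bijective in each of the following situations:
\begin{enumerate}
\item $\dim A\le 1$;
\item $A$ is locally factorial;
\item $A$ is a normal ring for which $\Cl A/\Pic A$ is torsion.
\end{enumerate}
\item {\rm(Corollary~\ref{gring})}
For a normal G-ring $A$ of dimension two, $\Theta$ is bijective. For such a ring, $\Psi$ is bijective exactly when $\Cl A/\Pic A$ is torsion, and $\Phi$ and $\Psi$ are both bijective exactly when $\Cl A$ is torsion.
\end{enumerate}
\end{theorem}

The proof in \cite{AMSTV} takes place in the derived category. It draws on Neeman's classification of smashing subcategories \cite{N}, on recollements and differential graded algebras, and on Krause's coherent subsets \cite{K}, and it translates the existence of a flat epimorphism into the vanishing of local cohomology. Grothendieck's non-vanishing theorem then gives the bound on heights, and the Hartshorne--Lichtenbaum theorem gives the surjectivity of $\Theta$ in~(3). Even the short proofs of the latter theorem \cite{BH,CS} need Cohen's structure theory and the homological theory of Gorenstein rings.

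None of these tools appears below. Both of the substantial steps rest on Lemma~\ref{finite}, which comes down to the fact that an endomorphism of a module of finite length has kernel and cokernel of equal length. With Nakayama's lemma, it gives the bound on heights. With the version of Nakayama's lemma for complete rings, it gives Proposition~\ref{key}, from which the flat epimorphisms in (3) are obtained as explicit intersections of local rings. The rest of the theorem concerns zero sets of sections of line bundles; in dimension one, for instance, it suffices to glue two trivial bundles.

\smallskip

The statements proved here are known, and several ideas are borrowed. Lemma~\ref{finite} is a version for modules of Matijevic's theorem \cite{Mj}, with the length count familiar from the Krull--Akizuki theorem; see \cite{It} for earlier applications of that theorem to overrings. The injectivity of $\Theta$ is due to Lazard \cite[IV, Proposition 2.5]{L}, and flat overrings were described as intersections of local rings by Richman \cite{Rich}. The use of determinants, tensor powers and divisors in Proposition~\ref{psi} and Theorems~\ref{pic} and~\ref{normal} follows \cite{AMSTV}. Behind (3) lies Nagata's theorem that removing a curve from a normal affine surface leaves an affine surface. The ring $T$ in Proposition~\ref{key} is his ideal transform \cite{Nag}, studied further in dimension two in \cite{EHKR,Br}, and the use of completeness to force a birational extension to be finite goes back to Zariski \cite{Z}. Our contribution is the short route through this material, chiefly the proofs of Propositions~\ref{theta} and~\ref{key}. The Tor criterion for flatness and the results on coherent subsets in \cite{AMSTV} are neither used nor reproved. For a later extension of \eqref{hierarchy} in another direction, see \cite{Sto}.

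\smallskip

\noindent\textbf{Structure of the paper:} Section~\ref{prelim} lists the facts that we quote. Section~\ref{general} constructs the maps in \eqref{hierarchy} and describes the images of $\Theta\Psi$ and $\Theta\Psi\Phi$. Theorem~\ref{main} is proved in Section~\ref{compare}.

\smallskip

\noindent\textbf{Notation.} Throughout, $A$ is a commutative noetherian ring, and the zero ring is admitted as an $A$-algebra. We write $k(\p)$ for the residue field at a prime $\p$, $V(I)$ for the set of primes containing $I$, and $\ell$ for length. For a module $M$ and a ring element $x$, the kernel of $x\colon M\to M$ is denoted by $M[x]$.

\section{Preliminaries}\label{prelim}

\subsection{Epimorphisms and localisations}
The target of a ring epimorphism starting in a commutative ring is commutative. A homomorphism $f\colon R\to B$ of commutative rings is an epimorphism if and only if the multiplication $B\otimes_RB\to B$ is bijective, if and only if $B\otimes_R\Coker f=0$ (see \cite[\S1]{S}). In particular, \textbf{flat epimorphisms}, those with $B$ flat over $R$, are stable under base change.

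Given a set $\Sigma$ of maps between finitely generated projective $A$-modules, the \textbf{universal localisation} $A\to A_\Sigma$ is the initial ring homomorphism $A\to C$ for which all $\sigma\otimes_AC$, $\sigma\in\Sigma$, are bijective. It exists and is an epimorphism \cite[Theorem 4.1]{Scho}. The \textbf{classical localisations} $A\to S^{-1}A$ arise when $\Sigma$ consists of maps $A\to A$.

For a commutative $A$-algebra $B$, the complement of the image of $\Spec B\to\Spec A$ is
\[ V_B=\{\p\in\Spec A\mid B\otimes_Ak(\p)=0\}. \]
Thus $\Theta$ is given by $B\mapsto V_B$. As field extensions are faithfully flat, this set is compatible with base change: for a commutative $A$-algebra $R$, the subset $V_{B\otimes_AR}$ of $\Spec R$ is the preimage of $V_B$.

\subsection{Commutative algebra}
We use without comment Nakayama's lemma, prime avoidance, Krull's principal ideal theorem, and the basic properties of flatness and completion. In addition we need three standard facts. Recall that a noetherian ring is a \textbf{G-ring} if the completion maps of all its local rings have geometrically regular fibres.

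\begin{enumerate}
\item[(F1)] A normal noetherian ring is a finite product of normal domains. A normal noetherian domain is the intersection of its localisations at the primes of height one, and these are discrete valuation rings \cite[\S9 and Theorem 11.5]{Mat}.
\item[(F2)] Let $(R,\m)$ be a complete noetherian local ring and $M$ an $R$-module. If $M/\m M$ is finitely generated and $\bigcap_n\m^nM=0$, then $M$ is finitely generated \cite[Theorem 8.4]{Mat}.
\item[(F3)] The completion $\widehat R$ of a normal local G-ring $R$ is normal, hence a domain \cite[Theorem 32.2]{Mat}.
\end{enumerate}

Fact (F2) is proved by successive approximation. Fact (F3), which is quoted in \cite{AMSTV} as well, is our only use of the G-ring hypothesis. We need it only for $\dim R=2$, where it follows at once from Serre's criterion: $\widehat R$ has depth two, and at a non-maximal prime it is regular, being flat with regular fibre over a regular local ring.

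\section{Epimorphisms and subsets of the spectrum: General facts}\label{general}

\subsection{Flat ring epimorphisms}
We start with two lemmas.

\begin{lemma}\label{iso}
A flat epimorphism $f\colon R\to B$ of commutative rings which is surjective on spectra is an isomorphism.
\end{lemma}

\begin{proof}
The map $f$ is faithfully flat. So it is injective, and $B\otimes_R\Coker f=0$ forces $\Coker f=0$.
\end{proof}

\begin{lemma}\label{finite}
Let $(R,\m)$ be a noetherian local ring, and let $M$ be an $R$-module with a finitely generated submodule $N$ such that each element of $M/N$ is killed by a power of $\m$. If $x\in R$ acts injectively on $M$, then $M/xM$ is finitely generated.
\end{lemma}

\begin{proof}
Put $H=M/N$. Its finitely generated submodules have finite length. By the snake lemma, $H[x]$ embeds in $N/xN$, so it is finitely generated and has finite length $c$. For every finitely generated $H'\subseteq H$ we have
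\[ \ell(H'/xH')=\ell(H'[x])\le c. \]
Every finitely generated submodule of $H/xH$ is a quotient of some $H'/xH'$, and therefore $\ell(H/xH)\le c$. Now use the exact sequence $N\to M/xM\to H/xH\to0$.
\end{proof}

\begin{proposition}\label{theta}
If $A\to B$ is a flat epimorphism, then $V_B$ belongs to $\Vcal$ and determines the $A$-algebra $B$ up to isomorphism. In other words, $\Theta$ is well defined and injective.
\end{proposition}

\begin{proof}
Let $A\to B'$ be another flat epimorphism with $V_{B'}=V_B$. By base change, the maps $B\to B\otimes_AB'\leftarrow B'$ are flat epimorphisms which are surjective on spectra. By Lemma~\ref{iso} they are isomorphisms.

The set $V_B$ is specialisation closed because flat maps satisfy going down. Let $\p$ be minimal in $V_B$ with $\htt\p>0$. Choose a prime $\q\subseteq\p$ such that the local domain $R=(A/\q)_\p$ has dimension $\htt\p$, and let $\m$ be its maximal ideal. Then $R\to C=B\otimes_AR$ is a flat epimorphism with $V_C=\{\m\}$. By Lemma~\ref{iso} it becomes bijective after localising at any prime other than $\m$, so each element of its cokernel is killed by a power of $\m$.

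Take $0\ne x\in\m$. It acts injectively on the flat module $C$, so $C/xC$ is finitely generated by Lemma~\ref{finite}. Since $\m C=C$, Nakayama's lemma gives $xC=C$. Hence $V(x)\subseteq V_C=\{\m\}$, and $\htt\p=\dim R\le1$ by the principal ideal theorem.
\end{proof}

\subsection{Universal localisations}
For a map $\sigma$ between finitely generated projective $A$-modules, set
\[ Z(\sigma)=\{\p\in\Spec A\mid \sigma\otimes_Ak(\p)\text{ is not bijective}\}. \]
An element $s$ of an invertible module $L$ can be viewed as a map $A\to L$, and then $Z(s)$ is the closed set on which $s$ vanishes. We call the sets $Z(s)$ \textbf{hypersurfaces}; the element $s$ is arbitrary and may be zero. For $L=A$ we get the \textbf{principal} hypersurfaces $V(a)$, $a\in A$.

\begin{proposition}\label{psi}
Every universal localisation $A\to A_\Sigma$ is a flat epimorphism, and $V_{A_\Sigma}=\bigcup_{\sigma\in\Sigma}Z(\sigma)$. Moreover, every set $Z(\sigma)$ is a hypersurface.
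\end{proposition}

\begin{proof}
Let $R$ be $A_\p$ or $k(\p)$. Over $R$, each $\sigma\in\Sigma$ is given by a matrix. Let $d_\sigma\in R$ be its determinant if the matrix is square, and $d_\sigma=0$ otherwise. A commutative $R$-algebra inverts $\sigma$ if and only if it inverts $d_\sigma$; in the non-square case both conditions say that the algebra is zero. Since $A_\Sigma$ is commutative, comparing universal properties gives
\[ A_\Sigma\otimes_AR\cong R[\,d_\sigma^{-1}\mid\sigma\in\Sigma\,]. \]
The case $R=A_\p$ proves flatness, and the case $R=k(\p)$ proves the formula for $V_{A_\Sigma}$.

The last claim can be checked on the finitely many connected components of $\Spec A$, so let $\sigma\colon P\to Q$ with $P$ and $Q$ of constant rank. If the ranks differ, then $Z(\sigma)=V(0)$. If both equal $n$, then $Z(\sigma)=Z(s)$ for the element $s=\wedge^n\sigma$ of the invertible module $\Hom_A(\wedge^nP,\wedge^nQ)$.
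\end{proof}

\begin{corollary}\label{dictionary}
The image of $\Theta\Psi$ consists of the unions of hypersurfaces, and the image of $\Theta\Psi\Phi$ of the unions of principal hypersurfaces. Consequently:
\begin{enumerate}
\item $\Psi$ and $\Theta$ are both bijective if and only if $V(\p)$ is a hypersurface whenever $\htt\p\le1$;
\item $\Phi$, $\Psi$ and $\Theta$ are all bijective if and only if $V(\p)$ is a principal hypersurface whenever $\htt\p\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The images are given by Proposition~\ref{psi}. A composite of injections is surjective precisely when all its factors are bijective. It remains to note that $\Vcal$ consists of the unions of sets $V(\p)$ with $\htt\p\le1$, and that if $V(\p)$ is a union of closed sets, then it equals any one of them which contains $\p$.
\end{proof}

\section{Epimorphisms and subsets of the spectrum: Comparisons}\label{compare}

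The first three subsections are applications of Corollary~\ref{dictionary}. In the fourth we construct flat epimorphisms which need not come from hypersurfaces.

\subsection{Rings with torsion Picard group}

\begin{theorem}\label{pic}
If $\Pic A$ is torsion, then $\Phi$ is bijective.
\end{theorem}

\begin{proof}
If $s\in L$ and $L^{\otimes n}\cong A$ with $n\ge1$, then $Z(s)=Z(s^{\otimes n})$ is principal. So the injections $\Theta\Psi$ and $\Theta\Psi\Phi$ have the same image by Corollary~\ref{dictionary}.
\end{proof}

\subsection{Dimension at most one}

\begin{theorem}\label{dimone}
If $\dim A\le1$, then $\Psi$ and $\Theta$ are bijective.
\end{theorem}

\begin{proof}
We show that $V(\p)$ is a hypersurface for every prime $\p$. Choose $x\in\p$ outside all minimal primes different from $\p$. The set $E=V(x)\setminus V(\p)$ contains no minimal prime of $A$ and is closed under generalisation inside $V(x)$. As $\dim A\le1$, its members are maximal ideals which are minimal over $x$. Thus $E$ is finite and closed.

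The open sets $U_1=\Spec A\setminus E$ and $U_2=\Spec A\setminus V(\p)$ cover $\Spec A$, and $x$ is a unit on $U_1\cap U_2$. Glue trivial line bundles on $U_1$ and $U_2$, with bases $e_1$ and $e_2$, by the rule $e_2=xe_1$. Then $xe_1$ and $e_2$ define a global section $s$ of the resulting line bundle, and $Z(s)=V(x)\cap U_1=V(\p)$.
\end{proof}

\subsection{Normal rings}
The sets in \eqref{hierarchy} and the groups $\Pic$ and $\Cl$ decompose along finite products of rings. By (F1) we may therefore assume, in all proofs about normal rings, that $A$ is a domain. Let $K$ be its field of fractions. The \textbf{divisor class group} $\Cl A$ is the free abelian group on the primes of height one, modulo the divisors of elements of $K^\times$.

We recall how $\Pic A$ sits inside $\Cl A$. For an invertible module $L$ and $0\ne s\in L\otimes_AK$, put $\di(s)=\sum_{\htt\q=1}v_\q(s)\,\q$, where the valuation $v_\q(s)$ is computed in a basis of $L_\q$. As $s$ varies, $\di(s)$ runs through one full divisor class $[L]$, which is additive in $L$. The equality $L=\bigcap_{\htt\q=1}L_\q$ follows from (F1), because $L$ is a summand of a free module. So $s$ lies in $L$ if and only if $\di(s)\ge0$, and in that case the principal ideal theorem gives
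\begin{equation}\label{zeros}
Z(s)=\bigcup_{v_\q(s)>0}V(\q).
\end{equation}
In particular, if $\di(s)=0$, then $s$ is a basis of $L$. Hence $L\mapsto[L]$ embeds $\Pic A$ in $\Cl A$. (The embedding in \cite{AMSTV} differs by a sign and has the same image.)

\begin{theorem}\label{normal}
Let $A$ be normal.
\begin{enumerate}
\item $\Psi$ and $\Theta$ are both bijective if and only if $\Cl A/\Pic A$ is torsion.
\item $\Phi$, $\Psi$ and $\Theta$ are all bijective if and only if $\Cl A$ is torsion.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $V(0)$ is a principal hypersurface. Let $\htt\p=1$ and let $L$ be invertible. By \eqref{zeros}, an element $s\in L$ with $Z(s)=V(\p)$ is the same as a non-zero $s\in L\otimes_AK$ with $\di(s)=n\p$ for some $n\ge1$. Such an element exists if and only if $[L]=n[\p]$ for some $n\ge1$. So $V(\p)$ is a hypersurface exactly when $[\p]$ is torsion modulo $\Pic A$, and a principal hypersurface exactly when $[\p]$ is torsion. Since the classes $[\p]$ generate $\Cl A$, Corollary~\ref{dictionary} gives both claims.
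\end{proof}

\begin{corollary}\label{factorial}
If $A$ is locally factorial, then $\Psi$ and $\Theta$ are bijective, and $\Phi$ is bijective if and only if $\Pic A$ is torsion.
\end{corollary}

\begin{proof}
The ring $A$ is normal. Each prime $\p$ of height one is locally principal, hence an invertible module, and the element $1\in K=\p\otimes_AK$ has divisor $-\p$. So $\Pic A=\Cl A$, and Theorem~\ref{normal} applies.
\end{proof}

\subsection{Dimension two}
The next proposition is the central step. It does not require normality.

\begin{proposition}\label{key}
Let $(R,\m)$ be a complete noetherian local domain of dimension two with field of fractions $F$. Let $a_1,\dots,a_r$, $r\ge1$, be non-zero elements of a prime $\q\ne\m$, and put $T=\bigcap_iR[a_i^{-1}]\subseteq F$. Then $\m T=T$.
\end{proposition}

\begin{proof}
Let $0\ne x\in\m$. The non-maximal primes containing $x$ are the minimal primes of $xR$, so they form a finite non-empty set. An element $y\in\m$ outside all of them is non-zero and makes $(x,y)$ an $\m$-primary ideal. We claim that, for any such pair,
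\begin{equation}\label{regular}
x\text{ acts injectively on }T/yT.
\end{equation}
Indeed, suppose that $t\in T$ and $xt\in yT$, and put $u=t/y\in F$. Then $xu$ and $yu$ lie in $T$. A power of $a_i$ lies in $(x,y)$, so $x$ and $y$ generate the unit ideal of $R[a_i^{-1}]$. Hence $u\in R[a_i^{-1}]$ for every $i$, that is, $t\in yT$.

First take $x=a_1$ and a corresponding $y$. Every element of $T/(R+yT)$ is killed by $y$ and by a power of $x$, hence by a power of $\m$. In view of \eqref{regular}, Lemma~\ref{finite} applies to $M=T/yT$, with $N$ the image of $R$. It shows that $T/(x,y)T$, and so also $T/\m T$, is a finitely generated $R$-module.

On the other hand, $T$ is not finitely generated. For $R_\q$ is a local domain of dimension one, so $T_\q=\bigcap_iR_\q[a_i^{-1}]=F$, and $F=\q F$ is not finitely generated over $R_\q$ by Nakayama's lemma. We conclude from (F2) that $\bigcap_n\m^nT\ne0$.

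This intersection is an $R$-submodule of $F$, so it contains a non-zero element of $\m$. Now let $x$ be such an element, and choose a corresponding $y$. The ideal $(x^2,y)$ contains a power of $\m$, so $x=x^2t+yt'$ with $t,t'\in T$. Then $x(1-xt)\in yT$, and \eqref{regular} gives $1-xt\in yT$. Therefore $1\in\m T$.
\end{proof}

\begin{theorem}\label{dimtwo}
Let $A$ be a noetherian domain of dimension at most two such that $\widehat{A_\n}$ is a domain for every prime $\n$ of height two. Then $\Theta$ is bijective.
\end{theorem}

\begin{proof}
Let $V\in\Vcal$. The set $\Spec A$ comes from the zero ring, so assume that $(0)\notin V$. Inside the field of fractions $K$ of $A$, put
\[ B=\bigcap_{\rr\notin V}A_\rr. \]
We first show that $V_B=V$. If $\rr\notin V$, then $A\subseteq B\subseteq A_\rr$, so $B_\rr=A_\rr$ and $\rr\notin V_B$.

Let $\n\in V$. Choose $\p\in V$ of height one with $\p\subseteq\n$, and non-zero generators $a_1,\dots,a_r$ of $\p$. Each prime outside $V$ misses some $a_i$, so $T=\bigcap_iA[a_i^{-1}]$ is a subring of $B$. To see that $\n\in V_B$, it thus suffices to show that $T\otimes_Ak(\n)=0$. If $\n=\p$, this holds because $T_\p=K$. Otherwise $R=\widehat{A_\n}$ is a complete local domain of dimension two with residue field $k(\n)$. It is faithfully flat over $A_\n$, so it contains $A$ and has a prime $\q$ lying over $\p$, which is not maximal. Flat base change commutes with finite intersections, and hence $T\otimes_AR=\bigcap_iR[a_i^{-1}]$. Proposition~\ref{key} now gives $T\otimes_Ak(\n)=0$.

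We have shown that every prime of $B$ lies over some $\rr\notin V$. The local ring of $B$ at such a prime is a localisation of $B_\rr=A_\rr$, so it is flat over $A$. Therefore $B$ is flat over $A$. It follows that $B\otimes_AB$ embeds in $B\otimes_AK=K$, so the multiplication $B\otimes_AB\to B$ is bijective. Thus $A\to B$ is a flat epimorphism with $V_B=V$, and $\Theta$ is surjective. It is injective by Proposition~\ref{theta}.
\end{proof}

\begin{corollary}\label{gring}
Let $A$ be a normal G-ring of dimension at most two. Then $\Theta$ is bijective. Moreover, $\Psi$ is bijective if and only if $\Cl A/\Pic A$ is torsion, and $\Phi$ and $\Psi$ are both bijective if and only if $\Cl A$ is torsion.
\end{corollary}

\begin{proof}
We may assume that $A$ is a domain. By (F3), Theorem~\ref{dimtwo} applies and $\Theta$ is bijective. The other claims then follow from Theorem~\ref{normal}.
\end{proof}

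This completes the proof of Theorem~\ref{main}.

\begin{remark}
Algebras of finite type over a field and complete noetherian local rings are G-rings \cite[\S32]{Mat}. So is the target of any flat epimorphism from a G-ring: it is noetherian by \cite[IV, Corollaire 2.3]{L}, and by Lemma~\ref{iso} its local rings are local rings of the source. This accounts for the examples named in \cite[Theorem 1.3(3)]{AMSTV}. Neither the G-ring hypothesis nor the bound on the dimension can be removed from Corollary~\ref{gring}; counterexamples are given in \cite[\S6.1]{AMSTV}.
\end{remark}

\end{document}
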